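\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\usepackage{enumerate}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\ind}{\mathds{1}}
\newcommand{\bs}{\mathbf{s}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}

\title{Large Deviations in Critical Renewal Models\\ with Arbitrary Waiting Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Ref.\ \cite{Stat} Zamparo described the large deviations of extensive observables in the constrained pinning model. He found that at criticality the rate function vanishes on a whole segment, where the large deviation principle says only that probabilities decay subexponentially. He later computed this decay for regularly varying effective waiting time distributions \cite{Crit}. In this paper we obtain the leading order of the logarithm of these probabilities in every critical model, with no regularity hypothesis and for a larger class of rewards. The answer is the value of a deterministic problem: find the cheapest family of gaps that produces the fluctuation. For the rewards of \cite{Stat} we then classify the possible scaling laws. A non-trivial large deviation principle with sublinear speed must have a regularly varying speed and a power as its rate function, and we give a necessary and sufficient condition for it to hold. A precise large deviation principle holds if and only if the tail of the effective distribution is regularly varying, which extends the theorem of \cite{Crit} to its optimal hypothesis. Finally, we apply the results to the number of renewals, and exhibit a model whose decay rate jumps at every dyadic point of the segment.
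\end{abstract}

\section{Introduction}

The {\it constrained pinning model} is a discrete renewal process that is reweighted by a Gibbs factor and forced to renew at the system size $t$. It describes a polymer attached to a substrate \cite{Giac}. Zamparo \cite{Stat} showed that it also underlies the Poland-Scheraga, Fisher-Felderhof, Wako-Sait\^o-Mu\~noz-Eaton, and Tokar-Dreyss\'e models, whose extensive observables are cumulative rewards $W_t$. Theorem 1 of \cite{Stat} is a large deviation principle for $W_t$ that needs no regularity of the waiting time distribution. It estimates logarithms of probabilities with an error $o(t)$. In a {\it critical} model, that is at a discontinuous phase transition, the rate function generally vanishes on a segment, and there the error hides the whole quantity of interest. What remains is theorem 4 of \cite{Stat}: $W_t/t$ converges in probability, but not exponentially fast.

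Later work on this regime has relied on regular tails. The closest result is again due to Zamparo \cite{Crit}, who found the precise asymptotics of half-space probabilities when the mass function of the effective waiting times is regularly varying. Under the same hypothesis, the big jump that governs the number of renewals is described in \cite{GiHa,GiZa}, while unconstrained processes with Pareto waiting times are studied in \cite{HLN}. The general principles of \cite{LMZ,Prob,Rew} stay on the exponential scale. For sums of independent variables there is a large literature on regular heavy tails \cite{Nagaev,DDS,EJU}, including situations where several big jumps cooperate \cite{BBRZ,GPT}. For arbitrary identically distributed real summands, Hahn and Klass \cite{HaKl} determine the logarithm of a tail probability up to a factor 2.

The present paper has two aims. The first is to improve theorems 1 and 4 of \cite{Stat} without adding any hypothesis. Theorem \ref{th:main} below treats every critical model, and on the zero set of the rate function it replaces the error $o(t)$ by an arbitrarily small {\it relative} error. The tails may be polynomial, stretched exponential, almost exponential, oscillating, or lacunary, and the number of big jumps may be unbounded. The reward per unit time, which has to converge in \cite{Stat,Crit}, need only be bounded. The second aim is to decide exactly when critical fluctuations obey a scaling law. Theorem \ref{th:speed} does so for large deviation principles with sublinear speed, and theorem \ref{th:precise}, which contains the main theorem of \cite{Crit}, does so for precise asymptotics.

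Several tools are borrowed. The change of measure is that of \cite{Stat}, and the count of long gaps by two moments follows \cite{Crit}. Truncation followed by an exponential bound is the method of Fuk and Nagaev \cite{FuNa}. What we add is a cost for gaps, defined through windows that shrink at a rate adapted to the model, so that the entropy of a family of long gaps is negligible with respect to its cost.

Sect.\ \ref{sec:model} recalls the model and the results of \cite{Stat}. Sect.\ \ref{sec:results} presents the three theorems and applies them to the number of renewals. The proofs are in the appendices.

\section{Pinning Models, Rewards, and Criticality}
\label{sec:model}

In this section we fix the setting, mostly keeping the notation of \cite{Stat}.

\subsection{The Constrained Pinning Model}

Let $S_1,S_2,\ldots$ be independent and identically distributed {\it waiting times} with values in $\{1,2,\ldots\}\cup\{\infty\}$ under a law $\prob$. Put $p(s):=\prob[S_1=s]$, $\mathcal{S}:=\{s\ge1:p(s)>0\}$, $T_0:=0$, and $T_i:=S_1+\cdots+S_i$. Let $N_t:=\max\{i\ge0:T_i\le t\}$, and let $U_t$ be the indicator of the event $T_{N_t}=t$. Given a real {\it potential} $v$, the constrained pinning model is the law $\prob_t^c$ with
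\[
\frac{d\prob_t^c}{d\prob}:=\frac{U_t}{Z_t^c}\exp\sum_{i=1}^{N_t}v(S_i),
\]
$Z_t^c$ being the normalization. We write $\Ex_t^c$ for its expectation. The next two assumptions are those of \cite{Stat}.
\begin{assumption}\label{ass1}
The set $\mathcal{S}$ is nonempty and has greatest common divisor $1$.
\end{assumption}
\begin{assumption}\label{ass2}
$\ell:=\limsup_{s\uparrow\infty}(1/s)\ln e^{v(s)}p(s)<\infty$.
\end{assumption}

\subsection{Deterministic Rewards and Large Deviation Principles}

A function $f$ with values in $\Rl^d$ defines the {\it cumulative reward} $W_t:=\sum_{i=1}^{N_t}f(S_i)$. In \cite{Stat,Crit} it is assumed that $f(s)/s$ has a limit $r$ as $s\uparrow\infty$ in $\mathcal{S}$. We ask for less.
\begin{assumption}\label{ass3}
$f(s)/s$ is bounded on $\mathcal{S}$.
\end{assumption}

Let $a_t>0$ tend to infinity. We say that $W_t$ satisfies a {\it large deviation principle with speed $a_t$} and rate function $J$ if $J:\Rl^d\to[0,\infty]$ is lower semicontinuous and
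\[
\liminf_{t\uparrow\infty}\frac{1}{a_t}\ln\prob_t^c\Big[\frac{W_t}{t}\in G\Big]\ge-\inf_GJ,\qquad
\limsup_{t\uparrow\infty}\frac{1}{a_t}\ln\prob_t^c\Big[\frac{W_t}{t}\in F\Big]\le-\inf_FJ
\]
for all open sets $G$ and closed sets $F$. For $k,w\in\Rl^d$ set
\[
z(k):=\inf\Big\{\zeta\in\Rl:\sum_{s\ge1}e^{k\cdot f(s)+v(s)-\zeta s}p(s)\le1\Big\},\qquad
I(w):=\sup_{k\in\Rl^d}\big\{w\cdot k-z(k)+z(0)\big\}.
\]
\begin{proposition}[Zamparo]\label{prop:ldp}
Under assumptions \ref{ass1}, \ref{ass2}, and \ref{ass3}, $W_t$ satisfies a large deviation principle with speed $t$ and rate function $I$.
\end{proposition}
This is theorem 1 of \cite{Stat}. It is deduced there from theorem 1 of \cite{Prob} and the finiteness of $z$, for which only the boundedness of $f(s)/s$ is used.

\subsection{The Critical Model}

Following \cite{Stat}, we call the model {\it critical} if $\ell>-\infty$ and the {\it effective distribution} $q(s):=e^{v(s)-\ell s}p(s)$ satisfies
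\[
\sum_{s\ge1}q(s)=1,\qquad m:=\sum_{s\ge1}s\,q(s)<\infty.
\]
In this case $\mathcal{S}$ is infinite and $\limsup_{s\uparrow\infty}(1/s)\ln q(s)=0$. We set
\[
\rho:=\frac1m\sum_{s\ge1}f(s)\,q(s),\qquad Q(x):=\sum_{s>x}q(s).
\]
Suppose for a moment that $f(s)/s\to r$. By Sect.\ 4.3 of \cite{Stat}, $I$ has a single zero unless the model is critical and $\rho\ne r$, and then its zeros form the {\it phase transition segment} that joins $\rho$ to $r$. Criticality is therefore the case that \cite{Stat} leaves open. {\it From now on the model is critical and assumptions \ref{ass1}, \ref{ass2}, and \ref{ass3} are in force.}

Let $\prob_o$, with expectation $\Ex_o$, be a law under which the waiting times are independent with distribution $q$, and put $u_t:=\prob_o[U_t=1]$. We have $\prod_ie^{v(s_i)}p(s_i)=e^{\ell t}\prod_iq(s_i)$ when $\sum_is_i=t$. Hence, for every event $E$ determined by $S_1,\ldots,S_{N_t}$,
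\begin{equation}\label{bridge}
\prob_t^c[E]=\frac{\prob_o[E\cap\{U_t=1\}]}{u_t},\qquad\mbox{with}\quad\lim_{t\uparrow\infty}u_t=\frac1m
\end{equation}
by the renewal theorem (\cite{Feller}, chapter XIII).

\section{Subexponential Fluctuations Within the Critical Model}
\label{sec:results}

We first state the general bounds. We then determine when they reduce to a large deviation principle and when they can be made precise, and we end with the number of renewals. For $B\subseteq\Rl^d$, we denote by $\cl B$ the closure of $B$ and by $B^\epsilon$ the set of points at distance less than $\epsilon$ from $B$.

\subsection{Computing the Cost of a Fluctuation}

Fix a bounded sequence $\{r_s\}_{s\ge1}$ in $\Rl^d$ such that $f(s)/s-r_s\to0$ along $\mathcal{S}$. One may always take $r_s:=f(s)/s$ on $\mathcal{S}$ and $r_s:=0$ elsewhere. When $f(s)/s$ has a limit $r$, we take $r_s:=r$. Introduce the size-biased distribution and its logarithmic tail
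\[
\pi(A):=\frac1m\sum_{s\in A}s\,q(s),\qquad h(x):=1-\ln\pi\big([x,\infty)\big).
\]
The function $h$ is finite, non-decreasing, at least $1$, and tends to infinity. To each integer $s\ge1$ we attach the {\it window}
\[
A_s:=\Big\{\sigma\in\mathbb{N}\,:\,s\le\sigma\le s+\frac{s}{h(s)},\ \|r_\sigma-r_s\|\le\frac{1}{h(s)}\Big\}
\]
and the {\it cost}
\begin{equation}\label{cost}
c(s):=1-\ln\pi(A_s)\in[h(s),\infty].
\end{equation}

A {\it family} of gaps is a finite, possibly empty, list $\bs=(s_1,\ldots,s_n)$ of positive integers. Its length, cost, and target at size $t$ are
\[
|\bs|:=\sum_{i=1}^ns_i,\qquad c(\bs):=\sum_{i=1}^nc(s_i),\qquad
\xi_t(\bs):=\rho+\frac1t\sum_{i=1}^ns_i\,(r_{s_i}-\rho).
\]
The target is the value of $W_t/t$ to be expected of a system that contains these gaps and is typical elsewhere. With $\min\emptyset:=\infty$, the cost of reaching $B\subseteq\Rl^d$ is
\begin{equation}\label{defK}
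K_t(B):=\min\big\{c(\bs)\,:\,|\bs|\le t,\ \xi_t(\bs)\in B\big\}.
\end{equation}
We write $K_t^\epsilon(B)$ for the same minimum under the constraint $|\bs|\le(1-\epsilon)t$, which leaves room to place a renewal at $t$. The following theorem is our main result and is proved in appendix \ref{app:main}.

\begin{theorem}\label{th:main}
For every $\epsilon\in(0,1)$ there exist $\lambda>0$ and $t_o$ such that, for all $t\ge t_o$ and all Borel sets $B\subseteq\Rl^d$, the following conclusions hold:
\begin{enumerate}[{\upshape(a)}]
\item if $K_t^\epsilon(B)\le\lambda t$, then
\[
\prob_t^c\Big[\frac{W_t}{t}\in B^\epsilon\Big]\ge\frac12\exp\big[-(1+\epsilon)K_t^\epsilon(B)\big];
\]
\item in any case,
\[
\prob_t^c\Big[\frac{W_t}{t}\in B\Big]\le6dm\,\exp\big[-(1-\epsilon)\min\{K_t(B^\epsilon),\lambda t\}\big].
\]
\end{enumerate}
Moreover, let $\mathcal{R}$ be the set of limits of $f(s)/s$ along sequences $s\uparrow\infty$ on which $\ln q(s)=o(s)$, and let $\mathcal{Z}$ be the convex hull of $\{\rho\}\cup\mathcal{R}$. Then
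\begin{enumerate}
\item[{\upshape(c)}] $\mathcal{Z}$ is the set of zeros of $I$. If an open set $G$ meets $\mathcal{Z}$, then $K_t(G)\le K_t^\epsilon(G)=o(t)$ for all sufficiently small $\epsilon$. If $\rho\notin\cl B$, then $K_t(B)\to\infty$.
\end{enumerate}
\end{theorem}

By part (c), the threshold $\lambda t$ plays no role where proposition \ref{prop:ldp} is uninformative. Explicitly, if $G$ is open, meets $\mathcal{Z}$, and stays away from $\rho$, then for all small $\epsilon$ and all large $t$
\[
-\ln\prob_t^c\Big[\frac{W_t}{t}\in G\Big]\ge(1-2\epsilon)K_t(G^\epsilon),\qquad
-\ln\prob_t^c\Big[\frac{W_t}{t}\in G^\epsilon\Big]\le(1+2\epsilon)K_t^\epsilon(G).
\]
The enlargement of the set takes the place of the interior and the closure in an ordinary large deviation principle. When $f(s)/s$ has no limit, $\mathcal{Z}$ need not be a segment. For instance, it is a triangle if $\ln q(s)=o(s)$ and $f(s)=(1,s\ind_{\{s\ \mathrm{even}\}})$.

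\subsection{Speeds and Rate Functions on the Phase Transition Segment}
\label{sec:speed}

For the rest of the section we return to the rewards of \cite{Stat}: we suppose that $f(s)/s\to r$, and that $r\ne\rho$. Then $\mathcal{Z}$ consists of the points
\[
w(x):=\rho+x(r-\rho),\qquad x\in[0,1],
\]
and the cost $c$ does not depend on $f$. Since $\xi_t(\bs)=w(|\bs|/t)$, the problem (\ref{defK}) is governed by the {\it subadditive envelope} of $c$,
\[
c_*(y):=\min\big\{c(\bs):|\bs|=y\big\}.
\]
Thus one function of one integer variable controls all these observables at all sizes.

A positive sequence $a_t$ is {\it regularly varying} with index $\gamma$ if $a_{t'}/a_t\to\theta^\gamma$ whenever $t,t'\uparrow\infty$ with $t'/t\to\theta\in(0,\infty)$, and {\it slowly varying} if $\gamma=0$ \cite{BGT}. The next theorem, proved in appendix \ref{app:speed}, lists all large deviation principles with sublinear speed that are non-trivial inside the segment. No regularity of the speed is assumed in advance.

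\begin{theorem}\label{th:speed}
Suppose that $f(s)/s\to r\ne\rho$. Let $a_t>0$ satisfy $a_t\to\infty$ and $a_t=o(t)$. The following conditions are equivalent:
\begin{enumerate}[{\upshape(a)}]
\item $W_t$ satisfies a large deviation principle with speed $a_t$ and a rate function $J$ such that $0<J(w(x_o))<\infty$ for some $x_o\in(0,1)$;
\item $a_t$ is regularly varying with an index $\gamma\in[0,1]$, and there is $C\in(0,\infty)$ such that
\begin{align}
-\ln\pi\big([t,(1+\delta)t]\big)&\sim Ca_t\quad\mbox{for every }\delta>0,&&\mbox{if }\gamma<1,\label{cond0}\\
t\,\min_{s\le t}\frac{c(s)}{s}&\sim Ca_t,&&\mbox{if }\gamma=1.\label{cond1}
\end{align}
\end{enumerate}
When they hold, $J(\rho)=0$, $J(w(x))=Cx^\gamma$ for $x\in(0,1]$, and $J=\infty$ outside $\mathcal{Z}$.
\end{theorem}

For $\gamma\in(0,1)$, condition (\ref{cond0}) simply means $-\ln Q(t)\sim Ca_t$. Indeed, $\ln t=o(a_t)$ allows us to replace $\pi$ by $q$ in (\ref{cond0}). One implication then follows from $Q((1+\delta)t)=o(Q(t))$, and the other by summing over the intervals $[2^jt,2^{j+1}t]$.

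\subsection{Precise Large Deviations}

We use the formulation that is customary for heavy-tailed random walks \cite{HLMS}. Let $g_t>0$, and let $\nu$ be a Borel measure on $\Rl^d\setminus\{\rho\}$ that is finite on sets staying away from $\rho$ and gives positive mass to $\{w(x):0<x<1\}$. We say that $W_t$ satisfies a {\it precise large deviation principle} if, for some such $g_t$ and $\nu$,
\begin{equation}\label{precise}
\lim_{t\uparrow\infty}\frac{1}{g_t}\,\prob_t^c\Big[\frac{W_t}{t}\in B\Big]=\nu(B)
\end{equation}
for every Borel set $B$ with $\rho\notin\cl B$ and $\nu$-null boundary. The following theorem is proved in appendix \ref{app:precise}.

\begin{theorem}\label{th:precise}
Suppose that $f(s)/s\to r\ne\rho$. Then $W_t$ satisfies a precise large deviation principle if and only if $Q$ is regularly varying. In this case the index of $Q$ is $-\kappa$ with $\kappa\ge1$, and (\ref{precise}) holds with
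\[
g_t=t\,Q(t),\qquad\nu(B)=\frac{\kappa}{m}\int_0^1\ind_{\{w(x)\in B\}}\,\frac{1-x}{x^{\kappa+1}}\,dx.
\]
\end{theorem}

Theorem 2.1 of \cite{Crit} is the special case where $q(s)$ itself is regularly varying and $B$ is a half-space whose boundary is orthogonal to the segment. Theorem \ref{th:precise} requires no local regularity. It applies, for example, when $q$ is carried by the squares and $q(n^2)$ is proportional to $n^{-2\kappa-1}$ with $\kappa>1$.

The three theorems also bear on the other affine stretches of $I$ found in \cite{Stat}, even if the original model is not critical. These stretches lie above the subdifferentials $\partial z(k)$ at the points $k$ where $z$ is not differentiable. For such $k$, the law proportional to $e^{k\cdot W_t}d\prob_t^c$ is the constrained pinning model with potential $v+k\cdot f$. By proposition 4 of \cite{Stat} it is critical, with phase transition segment $\partial z(k)$, so our results describe this tilted law.

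\subsection{Large Fluctuations of $N_t$}

The number of renewals corresponds to $f=1$, so that $r=0$, $\rho=1/m$, and $w(x)=(1-x)/m$. Under condition (b) of theorem \ref{th:speed} we get, for all $\alpha\in(0,1)$,
\[
\ln\prob_t^c\big[N_t\le\alpha t/m\big]\sim-C(1-\alpha)^\gamma a_t.
\]
This holds with $C=1$ if $-\ln q(s)\sim a_s$ and $a_s$ is $(\ln s)^2$, or $s^\gamma$ with $\gamma\in(0,1)$, or $s/\ln s$. For smooth $q$, such formulas for $N_t$ can also be read from local limit theorems for $T_n$ \cite{DDS,EJU}.

Theorem \ref{th:main} remains effective when no scaling law exists. The following example is worked out in appendix \ref{app:lacunary}.
\begin{proposition}\label{prop:lacunary}
Let $\gamma\in(0,1)$, and let $q$ be carried by $\{2^n\}_{n\ge0}$ with $q(2^n)$ proportional to $\exp(-2^{\gamma n})$. Let $x\in(0,1)$ have the binary expansion $\sum_{i\ge1}x_i2^{-i}$, chosen to terminate if possible. As $t\uparrow\infty$ through the powers of $2$, the lower and upper limits of
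\[
-\frac{1}{t^\gamma}\ln\prob_t^c\Big[\Big|\frac{N_t}{t}-\frac{1-x}{m}\Big|<\delta\Big]
\]
both converge, as $\delta\downarrow0$, to $\sum_{i\ge1}x_i2^{-\gamma i}$.
\end{proposition}
Here the cheapest family has one macroscopic gap for each nonzero binary digit of $x$. The rate is discontinuous at every dyadic point, and for $x=1/3$ no bounded number of big jumps attains it.

\appendix

\section{Proof of theorem \ref{th:main}}
\label{app:main}

Let $M\ge1$ bound $\|r_s\|$ for all $s$ and $\|f(s)\|/s$ on $\mathcal{S}$. Then $\|\rho\|\le M$. Put $\bar f(s):=f(s)-\rho s$, so that $\|\bar f(s)\|\le2Ms$ on $\mathcal{S}$ and $\Ex_o[\bar f(S_1)]=0$. We always have $N_t\le t$, and if $U_t=1$ then $W_t-\rho t=\sum_{i\le N_t}\bar f(S_i)$. By the strong law of large numbers, for every $\delta>0$
\begin{equation}\label{lln}
\lim_{t\uparrow\infty}\prob_o\Big[\max_{n\le t}\Big\|\sum_{i=1}^n\bar f(S_i)\Big\|\ge\delta t\Big]=0.
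\end{equation}
We need two properties of the windows. Since $A_s\subseteq[s,2s]$,
\begin{equation}\label{window}
\frac12\,e^{1-c(s)}\le\frac{s\,q(A_s)}{m}\le e^{1-c(s)}.
\end{equation}
Moreover, the identity $\bar f(\sigma)-s(r_s-\rho)=[f(\sigma)-\sigma r_\sigma]+\sigma(r_\sigma-r_s)+(\sigma-s)(r_s-\rho)$ gives
\begin{equation}\label{approx}
\big\|\bar f(\sigma)-s(r_s-\rho)\big\|\le\omega(s)\,s\qquad\mbox{for }\sigma\in A_s\cap\mathcal{S},
\end{equation}
where $\omega(s):=2\sup_{\sigma\in\mathcal{S},\,\sigma\ge s}\|f(\sigma)/\sigma-r_\sigma\|+(2+2M)/h(s)$ decreases to zero.

It suffices to prove parts (a) and (b) with separate constants $\lambda$, since both remain true when $\lambda$ is decreased.

\subsection*{Part (a)}

Put $\delta:=\epsilon/(8M)$. Choose $L$ so large that $1/h(L)\le\delta$, $\omega(L)\le\delta$, and $\ln(2/\delta)\le\epsilon h(L)$, and set $\lambda:=\delta/L$. Take a family that attains $K:=K_t^\epsilon(B)\le\lambda t$. Every gap costs at least $1$, so the gaps shorter than $L$ have total length at most $LK\le\delta t$. Discarding them leaves a family $\bs=(s_1,\ldots,s_n)$ with $s_i\ge L$, $|\bs|\le(1-\epsilon)t$, and $c(\bs)\le K$, whose target is within $2M\delta$ of a point of $B$.

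We run the process under $\prob_o$ in $n$ consecutive stages. Stage $i$ ends with the first of its waiting times that falls in $A_{s_i}$. It {\it succeeds} if its earlier waiting times add up to at most $\delta s_i$. Waiting times with such a sum are smaller than $s_i$, so they lie outside $A_{s_i}$ automatically. Given the past, stage $i$ therefore succeeds with probability
\[
q(A_{s_i})\sum_{j\ge0}\prob_o[T_j\le\delta s_i]\ \ge\ q(A_{s_i})\,\frac{\delta s_i}{m}\ \ge\ \frac\delta2\,e^{-c(s_i)}\ \ge\ e^{-(1+\epsilon)c(s_i)}.
\]
The first inequality is Wald's identity applied to the first $j$ with $T_j>\delta s_i$. The second is (\ref{window}), and the third uses $c(s_i)\ge h(L)$. Thus all stages succeed with probability at least $e^{-(1+\epsilon)K}$.

On this event the last stage ends at a renewal time $\tau\le(1+2\delta)|\bs|\le(1-\epsilon/2)t$, with $\tau=0$ if $n=0$. By (\ref{approx}),
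\[
\Big\|W_\tau-\rho\tau-\sum_{i=1}^ns_i(r_{s_i}-\rho)\Big\|\le(2M\delta+\delta)t.
\]
The process starts afresh at $\tau$. By (\ref{lln}), the conditional probability that $U_t=1$ and $\|W_t-W_\tau-\rho(t-\tau)\|<\delta t$ is at least $u_{t-\tau}-o(1)$, uniformly in $\tau$. Since $t-\tau\ge\epsilon t/2$, this exceeds $u_t/2$ for all $t$ beyond a threshold that does not depend on $B$. When all these events occur, $W_t/t$ is within $4M\delta+2\delta<\epsilon$ of $B$. Part (a) follows from (\ref{bridge}).

\subsection*{Part (b)}

The first of the following two lemmas controls the entropy of long gaps, and the second controls the contribution of short gaps.

\begin{lemma}\label{lem:cover}
For each real $b\ge1$ there are integers $b\le b_1<b_2<\cdots$ whose windows cover all integers $\sigma\ge b$ and such that, for every $\eta>0$,
\[
\lim_{b\uparrow\infty}\,b\sum_{j\ge1}\frac{e^{-\eta h(b_j)}}{b_j}=0.
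\]
\end{lemma}

\noindent{\it Proof.} Let $b_j$ be the least integer not smaller than $b$ that lies outside $A_{b_1}\cup\cdots\cup A_{b_{j-1}}$. Each $A_s$ is finite and contains $s$, so this defines an increasing sequence with the covering property. For integers $l\ge0$ and $n\ge1$, consider the indices $j$ with $2^lb\le b_j<2^{l+1}b$ and $n\le h(b_j)<n+1$. If $i<j$ are two of them, then $b_j\notin A_{b_i}$, so that $b_j-b_i>2^lb/(n+1)$ or $\|r_{b_j}-r_{b_i}\|>1/(n+1)$. The points $(b_j/(2^lb),r_{b_j})$ of $[1,2]\times[-M,M]^d$ are thus more than $1/(n+1)$ apart. Their number is at most $C_on^{d+1}$, with $C_o$ depending only on $d$ and $M$. Summing over $l$ and $n$ gives
\[
b\sum_{j\ge1}\frac{e^{-\eta h(b_j)}}{b_j}\le2C_o\sum_{n\ge\lfloor h(b)\rfloor}n^{d+1}e^{-\eta n},
\]
which vanishes as $b\uparrow\infty$.\hfill$\square$

\begin{lemma}\label{lem:short}
For every $\delta>0$, all sufficiently large $b$, and all $t\ge1$,
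\[
\prob_o\Big[\max_{n\le t}\Big\|\sum_{i=1}^n\bar f(S_i)\ind_{\{S_i<b\}}\Big\|\ge\delta t\Big]\le2d\,e^{-t/b}.
\]
\end{lemma}

\noindent{\it Proof.} Let $X_i$ be a fixed coordinate of $\bar f(S_i)\ind_{\{S_i<b\}}$, taken with a fixed sign, and put $\theta:=2\sqrt d/\delta$. As $|X_1|\le2Mb$, the inequality $e^y\le1+y+y^2e^{|y|}$ yields
\[
\Ex_o\big[e^{\theta X_1/b}\big]\le1+\frac1b\Big(\theta\,|\Ex_o[X_1]|+\theta^2e^{2M\theta}\,\frac{\Ex_o[X_1^2]}{b}\Big).
\]
Both $\Ex_o[X_1]$ and $\Ex_o[X_1^2]/b$ vanish as $b\uparrow\infty$ by dominated convergence, because $\Ex_o[\bar f(S_1)]=0$ and $X_1^2/b\le4M^2S_1$. So for large $b$ the sequence $\exp[(\theta\sum_{i\le n}X_i-n)/b]$ is a positive supermartingale starting at $1$. On the event of the lemma, one of the $2d$ choices of coordinate and sign gives $\theta\sum_{i\le n}X_i\ge2t$ for some $n\le t$. The corresponding supermartingale then reaches $e^{t/b}$, and the maximal inequality concludes the proof.\hfill$\square$

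\medskip

For later use we prove a little more than part (b). Given $L>0$, let $K_t(B;L)$ be the minimum (\ref{defK}) over the families with no gap larger than $L$, and put $S_t^*:=\max_{i\le N_t}S_i$. We claim that, with $\lambda$ and $t_o$ independent of $B$ and $L$,
\begin{equation}\label{capped}
\prob_t^c\Big[\frac{W_t}{t}\in B,\ S_t^*\le L\Big]\le6dm\,e^{-(1-\epsilon)K},\qquad K:=\min\{K_t(B^\epsilon;L),\lambda t\}.
\end{equation}
Part (b) is the case $L=t$.

Choose $\lambda\in(0,1]$ so small that, for all $b\ge1/\lambda$, lemma \ref{lem:short} applies with $\delta=\epsilon/2$, $\omega(b)\le\epsilon/2$, and the integers of lemma \ref{lem:cover} satisfy
\begin{equation}\label{entropy}
em\sum_{j\ge1}\frac{e^{-\epsilon h(b_j)/2}}{b_j}\le\frac{\epsilon}{2b}.
\end{equation}
The claim is trivial if $K=0$. Otherwise we truncate at $b:=t/K\ge1/\lambda$. The event of lemma \ref{lem:short} then has probability at most $2d\,e^{-K}$.

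Suppose that this event does not occur, and that $U_t=1$, $W_t/t\in B$, and $S_t^*\le L$. Let $i_1<\cdots<i_n$ be the indices $i\le N_t$ with $S_i\ge b$, and pick $s_l\in\{b_j\}_{j\ge1}$ with $S_{i_l}\in A_{s_l}$. As $s_l\le S_{i_l}$, the family $\bs=(s_1,\ldots,s_n)$ has length at most $t$ and no gap larger than $L$. By (\ref{approx}), $\|W_t/t-\xi_t(\bs)\|<\epsilon/2+\epsilon/2$. Hence $\xi_t(\bs)\in B^\epsilon$, which forces $c(\bs)\ge K$. By a union bound and (\ref{window}), the $\prob_o$-probability that such indices and such a family exist is at most
\begin{align*}
\sum_{n\ge1}\frac{t^n}{n!}\sum_{\substack{s_1,\ldots,s_n\in\{b_j\}\\ c(\bs)\ge K}}\ \prod_{l=1}^n\frac{em\,e^{-c(s_l)}}{s_l}
&\le e^{-(1-\epsilon/2)K}\exp\Big[t\,em\sum_{j\ge1}\frac{e^{-\epsilon c(b_j)/2}}{b_j}\Big]\\
&\le e^{-(1-\epsilon/2)K+\epsilon t/(2b)}=e^{-(1-\epsilon)K},
\end{align*}
where we used $c\ge h$ and (\ref{entropy}). We add the two contributions and divide by $u_t$, which is at least $1/(2m)$ for large $t$. This gives (\ref{capped}), since $2m(2d+1)\le6dm$.

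\subsection*{Part (c)}

The sets $\mathcal{R}_n:=\{f(s)/s:s\ge n,\ q(s)\ge e^{-s/n}\}$ are nonempty, bounded, and decreasing, and $\mathcal{R}=\bigcap_n\cl\mathcal{R}_n$. Thus $\mathcal{R}$ and $\mathcal{Z}$ are nonempty and compact, and for each $\epsilon>0$ there is $n$ with $\mathcal{R}_n\subseteq\mathcal{R}^\epsilon$.

An open set $G$ that meets $\mathcal{Z}$ contains a point $\rho+\sum_{j=1}^lx_j(w_j-\rho)$ with $w_j\in\mathcal{R}$, $x_j\ge0$, and $\sum_jx_j<1$. Let $\epsilon<1-\sum_jx_j$ and $\eta>0$. Since $c(s)\le1+\ln m-\ln q(s)$, we can choose $s_j$ with $c(s_j)\le\eta s_j$ and with $r_{s_j}$ so close to $w_j$ that $\rho+\sum_jx_j(r_{s_j}-\rho)\in G$. The family made of $\lfloor x_jt/s_j\rfloor$ copies of each $s_j$ shows that $K_t^\epsilon(G)\le\eta t$ for large $t$. Hence $K_t^\epsilon(G)=o(t)$. By part (a), every closed ball of positive radius centered in $\mathcal{Z}$ has probability $e^{-o(t)}$. Proposition \ref{prop:ldp} and lower semicontinuity then give $I=0$ on $\mathcal{Z}$.

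Conversely, let $I(w)=0$, and let $B$ be the open ball of center $w$ and radius $\epsilon$. Proposition \ref{prop:ldp} and part (b) imply $K_t(B^\epsilon)=o(t)$. Fix $n$ with $\mathcal{R}_n\subseteq\mathcal{R}^\epsilon$. If $c(s)\le\eta s$, then $s\ge1/\eta$ and some $\sigma\in A_s$ has $q(\sigma)\ge e^{-\eta s}/(4s^2)$. For $\eta$ small enough this entails $f(\sigma)/\sigma\in\mathcal{R}_n$ and $\|r_s-f(\sigma)/\sigma\|<\epsilon$, so that $r_s\in\mathcal{R}^{2\epsilon}$. In a family that attains $K_t(B^\epsilon)$, the gaps with $c(s)>\eta s$ have total length $o(t)$. The target of this family is therefore within $2\epsilon+o(1)$ of $\mathcal{Z}$, and it is within $2\epsilon$ of $w$. As $\epsilon$ is arbitrary, $w\in\mathcal{Z}$.

Finally, if $B$ is at distance $\delta>0$ from $\rho$, then a family with target in $B$ has length at least $\delta t/(2M)$. It contains either a gap larger than $\sqrt t$ or at least $\delta\sqrt t/(2M)$ gaps. So $K_t(B)\ge\min\{h(\sqrt t),\delta\sqrt t/(2M)\}\to\infty$.

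\section{Proof of theorem \ref{th:speed}}
\label{app:speed}

In the remaining appendices $f(s)/s\to r\ne\rho$. We begin with two lemmas. For $x\in(0,1)$ let $B_{x,\delta}$ be the open ball of center $w(x)$ and radius $\delta\|r-\rho\|$, and put
\[
D_t(x,\delta):=\min\big\{c_*(y):|y/t-x|<\delta\big\}.
\]

\begin{lemma}\label{lem:local}
If $a_t\to\infty$ and $x\in(0,1)$, then
\[
\lim_{\delta\downarrow0}\liminf_{t\uparrow\infty}\frac{-\ln\prob_t^c[W_t/t\in B_{x,\delta}]}{a_t}
=\lim_{\delta\downarrow0}\liminf_{t\uparrow\infty}\frac{D_t(x,\delta)}{a_t}.
\]
The same holds for upper limits, and along any subsequence of sizes.
\end{lemma}

\noindent{\it Proof.} Let $2\delta<\min\{x,1-x\}$ and $\epsilon\le\delta\min\{1,\|r-\rho\|\}$. Then $B_{x,\delta}^\epsilon\subseteq B_{x,2\delta}$, $K_t(B_{x,2\delta})=D_t(x,2\delta)$, and $K_t^\epsilon(B_{x,\delta})=K_t(B_{x,\delta})=D_t(x,\delta)$. These quantities are $o(t)$ by part (c) of theorem \ref{th:main}. For large $t$, parts (a) and (b) give
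\begin{align*}
-\ln\prob_t^c[W_t/t\in B_{x,2\delta}]&\le(1+\epsilon)D_t(x,\delta)+\ln2,\\
-\ln\prob_t^c[W_t/t\in B_{x,\delta}]&\ge(1-\epsilon)D_t(x,2\delta)-\ln(6dm).
\end{align*}
Divide by $a_t$, and let $t\uparrow\infty$, $\epsilon\downarrow0$, and $\delta\downarrow0$ in this order.\hfill$\square$

\begin{lemma}\label{lem:concave}
Let $a_t$ be regularly varying with index $\gamma\in[0,1)$, and let $\liminf_{s\uparrow\infty}c(s)/a_s\ge C$ with $C\in(0,\infty)$. Fix $\gamma'\in(\gamma,1)$ and $\eta\in(0,1)$. For all large $t$, every nonempty family with $|\bs|\le t$ and largest gap $s_{\max}$ satisfies
\[
c(\bs)\ge(1-\eta)\,Ca_t\,\frac{|\bs|}{t}\Big(\frac{t}{s_{\max}}\Big)^{1-\gamma'}.
\]
\end{lemma}

\noindent{\it Proof.} By Potter's bound (\cite{BGT}, theorem 1.5.6), for any $\eta'>0$ we have $a_s\ge(1-\eta')a_t(s/t)^{\gamma'}$ when $s\le t$ and $s$ is large. So there is $L$ such that $c(s)\ge(1-\eta)Ca_t(s/t)^{\gamma'}$ for $L\le s\le t$. For large $t$ this also holds when $s<L$, because $c(s)\ge1$ and $a_tt^{-\gamma'}\to0$. Now sum over the family, using $(s_i/t)^{\gamma'}\ge(s_i/t)(t/s_{\max})^{1-\gamma'}$.\hfill$\square$

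\medskip

We say that $Ca_t$ is a {\it lower profile} of a function $\Phi$ on the positive integers if $\liminf_t\Phi(t)/a_t\ge C$ and there are integers $y_t\sim t$ with $\limsup_t\Phi(y_t)/a_t\le C$. We show that each of the conditions (a) and (b) of the theorem is equivalent to the following one:
\begin{enumerate}
\item[(c)] $a_t$ is regularly varying with an index $\gamma\in[0,1]$, and $Ca_t$ is a lower profile of $c_*$ for some $C\in(0,\infty)$.
\end{enumerate}

\subsection*{Condition (a) implies condition (c)}

Put $j(x):=J(w(x))$. By the large deviation principle and lower semicontinuity, the left-hand side in lemma \ref{lem:local} equals $j(x)$, for both lower and upper limits. We obtain two facts for each $x\in(0,1)$, the second by a diagonal argument:
\begin{enumerate}
\item[(L)] if $t\uparrow\infty$ along any sequence and $y/t\to x$, then $\liminf c_*(y)/a_t\ge j(x)$;
\item[(U)] there are integers $y_t(x)\sim xt$ with $c_*(y_t(x))/a_t\to j(x)$.
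\end{enumerate}
Let $t,t'\uparrow\infty$ with $t'/t\to\theta\in(0,1]$. Applying (L) to $y_{t'}(x_o)$ at size $t$ gives $j(x_o)\liminf a_{t'}/a_t\ge j(\theta x_o)$. Applying (L) to $y_t(\theta x_o)$ at size $t'$ gives $j(x_o)\limsup a_{t'}/a_t\le j(\theta x_o)$. Hence
\[
\frac{a_{t'}}{a_t}\to\chi(\theta):=\frac{j(\theta x_o)}{j(x_o)}\in[0,\infty].
\]
If $\chi(\theta)>1$ for some $\theta<1$, then $a_t\le a_{\lfloor\theta t\rfloor}$ for all large $t$, and $a_t$ would be bounded. So $\chi\le1$. It follows that $\chi$ is multiplicative and non-decreasing on $(0,1]$. The bound $c_*(2y)\le2c_*(y)$ with $y=y_t(x_o/2)$, together with (L), shows that $\chi(1/2)\ge1/2$. Therefore $\chi(\theta)=\theta^\gamma$ with $\gamma\in[0,1]$. Finally, (L) and (U) at the point $x_o$ and size $\lfloor t/x_o\rfloor$ show that $Ca_t$ is a lower profile of $c_*$ with $C:=j(x_o)x_o^{-\gamma}$.

\subsection*{Condition (c) implies condition (a)}

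Let $J$ be the function displayed in the theorem, which is lower semicontinuous. An open set containing $\rho$ eventually has probability at least $1/2$, by part (a) of theorem \ref{th:main} and the empty family. For $x\in(0,1)$ the integers $y_{\lfloor xt\rfloor}$ give $\limsup_tD_t(x,\delta)/a_t\le Cx^\gamma$ for every $\delta>0$. Lemma \ref{lem:local} then yields the lower bound at $w(x)$, and the lower bound at $w(1)$ follows by letting $x\uparrow1$.

For the upper bound we may take a closed set $F$ with $\rho\notin F$. If $F$ misses $\mathcal{Z}$, then $K_t(F^\epsilon)=\infty$ for small $\epsilon$. Otherwise, as $\epsilon\downarrow0$, the number $x_\epsilon:=\inf\{x\in[0,1]:w(x)\in F^\epsilon\}$ increases to $\min\{x\in[0,1]:w(x)\in F\}>0$. Since $a_y/a_t-(y/t)^\gamma\to0$ uniformly for $x_\epsilon t\le y\le t$ when $x_\epsilon>0$, we get $\liminf_tK_t(F^\epsilon)/a_t\ge Cx_\epsilon^\gamma$ for small $\epsilon$. In both cases, part (b) of theorem \ref{th:main} and $a_t=o(t)$ give the upper bound as $\epsilon\downarrow0$.

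\subsection*{Conditions (b) and (c) are equivalent}

{\it The case $\gamma<1$.} We first check that $Ca_t$ is a lower profile of $c_*$ if and only if it is one of $c$. If it is one of $c$, then lemma \ref{lem:concave} gives $\liminf_tc_*(t)/a_t\ge C$, and $c_*\le c$ does the rest. If it is one of $c_*$, with integers $y_t$, then $\liminf_tc(t)/a_t\ge C$ because $c\ge c_*$. Apply lemma \ref{lem:concave} at size $y_t$ to a family that attains $c_*(y_t)$. As $\eta$ is arbitrary, its largest gap satisfies $s_{\max}\sim y_t\sim t$, and $c(s_{\max})\le c_*(y_t)$.

Next, for fixed $\delta>0$ and $\eta\in(0,1)$ and all large $t$,
\begin{equation}\label{sandwich}
(1-\eta)\min_{t\le s\le(1+\delta)t}c(s)\ \le\ -\ln\pi\big([t,(1+\delta)t]\big)\ \le\ \min_{t\le s\le(1+\delta/2)t}c(s).
\end{equation}
The second inequality holds because $A_s\subseteq[t,(1+\delta)t]$ for the integers $s$ involved. For the first one, let $\underline c$ be the minimum on the left and use lemma \ref{lem:cover} with $b=t$:
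\[
\pi\big([t,(1+\delta)t]\big)\le\sum_{j:\,b_j\le(1+\delta)t}e^{1-c(b_j)}
\le e^{-(1-\eta)\underline c}\cdot e(1+\delta)\,t\sum_{j\ge1}\frac{e^{-\eta h(b_j)}}{b_j}\le e^{-(1-\eta)\underline c}.
\]
If $Ca_t$ is a lower profile of $c$, with integers $y_t$, then (\ref{sandwich}) gives (\ref{cond0}); on the right we use $s=y_{\lfloor(1+\delta')t\rfloor}$ and let $\delta'\downarrow0$. Conversely, assume (\ref{cond0}). The second inequality in (\ref{sandwich}) gives $\liminf_tc(t)/a_t\ge C$. The first one provides the integers $y_t$ by a diagonal argument in $\delta$ and $\eta$.

\medskip

\noindent{\it The case $\gamma=1$.} Now $a_t/t$ is slowly varying. Put $\mu_t:=\min_{s\le t}c(s)/s$. Clearly $c_*(y)\ge y\mu_y$, whereas $c_*(y)\le y\mu_t$ if $y$ is a multiple of an integer that attains $\mu_t$.

Assume (\ref{cond1}). Then $\liminf_tc_*(t)/a_t\ge C$. For $\delta\in(0,1)$, an integer that attains $\mu_{\lfloor\delta t\rfloor}$ has a multiple $y\in[(1-\delta)t,t]$, and $c_*(y)\le t\mu_{\lfloor\delta t\rfloor}\sim Ca_t$. A diagonal argument in $\delta$ gives (c).

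Assume (c). With $y:=y_{\lfloor t/2\rfloor}$, which is at most $t$ for large $t$, we have $\mu_t\le\mu_y\le c_*(y)/y\le(C+o(1))a_t/t$. On the other hand, an integer that attains $\mu_t$ has a multiple $y\in[t,2t]$, so that $\mu_t\ge c_*(y)/y\ge(C-o(1))a_t/t$. This is (\ref{cond1}).

\section{Proof of theorem \ref{th:precise}}
\label{app:precise}

By the portmanteau theorem, applied outside small balls around $\rho$, (\ref{precise}) is equivalent to $\Ex_t^c[\varphi(W_t/t)]/g_t\to\int\varphi\,d\nu$ for all bounded continuous $\varphi$ that vanish near $\rho$. Let $\Lambda_t$ be the measure on $(0,\infty)$ that gives mass $t\,q(s)$ to the point $s/t$ for each $s\ge1$. The next two lemmas treat the configurations with and without a macroscopic gap.

\begin{lemma}\label{lem:one}
Let $0<\delta<\delta'\le1$, and let $Y_t$ be the number of $i\le N_t$ with $\delta t<S_i\le\delta't$. For every bounded continuous $\varphi$,
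\[
\Ex_t^c\big[\varphi(W_t/t)\ind_{\{Y_t\ge1\}}\big]=\frac1m\int_{(\delta,\delta']}(1-x)\,\varphi(w(x))\,\Lambda_t(dx)+o\big(\Lambda_t((\delta,\delta'])\big).
\]
\end{lemma}

\noindent{\it Proof.} Write $\Lambda:=\Lambda_t((\delta,\delta'])$. Then $\Lambda\le tQ(\delta t)\to0$ because $m<\infty$. We have $0\le Y_t-\ind_{\{Y_t\ge1\}}\le Y_t(Y_t-1)/2$, and the last variable has $\prob_o$-mean at most $\Lambda^2/2$ as $N_t\le t$. We may thus replace the indicator by $Y_t$. Splitting at the beginning $\tau$ of the counted gap gives
\[
\Ex_o\big[\varphi(W_t/t)Y_tU_t\big]=\sum_{\delta t<s\le\delta't}q(s)\sum_{\tau=0}^{t-s}
\Ex_o\Big[\varphi\Big(\frac{W_\tau+f(s)+W'_{t-s-\tau}}{t}\Big)U_\tau U'_{t-s-\tau}\Big],
\]
where primes denote an independent copy. By (\ref{lln}), the limit $f(s)/s\to r$, and the uniform continuity of $\varphi$ on bounded sets, the inner expectation is $u_\tau u_{t-s-\tau}\,\varphi(w(s/t))+o(1)$, uniformly in $\tau$ and in $s\in\mathcal{S}\cap(\delta t,\delta't]$. Also $\sum_{\tau=0}^{t-s}u_\tau u_{t-s-\tau}=(t-s)/m^2+o(t)$ uniformly in $s$. The lemma follows on dividing by $u_t$.\hfill$\square$

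\begin{lemma}\label{lem:none}
Suppose that $g_t\to0$, that $a_t:=-\ln g_t$ is slowly varying, and that $\liminf_sc(s)/a_s\ge1$. For every $\eta\in(0,1)$ and all sufficiently small $\delta>0$,
\[
\prob_t^c\big[\|W_t/t-\rho\|\ge\eta,\ S_t^*\le\delta t\big]=o(g_t).
\]
\end{lemma}

\noindent{\it Proof.} Use (\ref{capped}) with $B=\{w:\|w-\rho\|\ge\eta\}$, $\epsilon=\eta/2$, and $L=\delta t$. A family with target in $B^\epsilon$ has length at least $\eta t/(2\|r-\rho\|)$. By lemma \ref{lem:concave} with $\gamma'=1/2$, for large $t$
\[
K_t(B^\epsilon;\delta t)\ge\frac{\eta\,a_t}{4\|r-\rho\|\sqrt\delta},
\]
which exceeds $4a_t$ if $\delta$ is small. As $a_t=o(t)$, the probability is eventually at most $6dm\,g_t^2$.\hfill$\square$

\subsection*{Sufficiency}

Let $Q$ be regularly varying with index $-\kappa$, and put $g_t:=tQ(t)$. Since $m<\infty$, we have $g_t\to0$ and hence $\kappa\ge1$. The sequence $a_t:=-\ln g_t$ is slowly varying, and
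\[
c(s)\ge-\ln\pi([s,2s])\ge-\ln\big(2sQ(s-1)/m\big)=a_s-O(1).
\]
So lemma \ref{lem:none} applies. Let $\varphi$ be bounded and continuous and vanish near $\rho$. Take $\delta$ so small that $\varphi(w(x))=0$ for $x\in[0,\delta]$ and that the configurations with $S_t^*\le\delta t$ contribute $o(g_t)$ to $\Ex_t^c[\varphi(W_t/t)]$. On $(\delta,1]$ the measures $\Lambda_t/g_t$ converge weakly to $\kappa x^{-\kappa-1}dx$, because $\Lambda_t((x,x'])/g_t=[Q(xt)-Q(x't)]/Q(t)$. Lemma \ref{lem:one} with $\delta'=1$ now gives
\[
\lim_{t\uparrow\infty}\frac{\Ex_t^c[\varphi(W_t/t)]}{g_t}=\frac\kappa m\int_0^1\varphi(w(x))\,\frac{1-x}{x^{\kappa+1}}\,dx.
\]

\subsection*{Necessity}

Assume (\ref{precise}), and pick $x_o\in(0,1)$ such that $w(x_o)$ lies in the support of $\nu$. Small balls around any point $w(x)$ with $x\in(0,1)$ have probability $O(g_t)$, and those around $w(x_o)$ have probability of exact order $g_t$. By parts (b) and (c) of theorem \ref{th:main}, $g_t\to0$. Put $a_t:=-\ln g_t$.

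We first verify the hypotheses of lemma \ref{lem:none}. By lemma \ref{lem:local}, property (L) of appendix \ref{app:speed} holds at every $x\in(0,1)$ with $1$ in place of $j(x)$, and there are integers $y_t\sim x_ot$ with $c_*(y_t)\sim a_t$. Let $t'/t\to\theta\in(x_o,1]$. Both $y_{t'}/t$ and $y_t/t'$ have limits in $(0,1)$, so (L) gives $\liminf a_{t'}/a_t\ge1$ and $\liminf a_t/a_{t'}\ge1$. By iteration, $a_t$ is slowly varying. Property (L) at $x=1/2$ then gives $\liminf_sc(s)/a_s\ge\liminf_sc_*(s)/a_{2s}\ge1$.

Next we show that, for each $\delta\in(0,1/2)$,
\begin{equation}\label{tight}
\Lambda_t((\delta,1-\delta])=O(g_t).
\end{equation}
Take a bounded continuous $\varphi\ge0$ that vanishes near $\rho$ and equals $1$ at $w(x)$ for $x\in[\delta,1]$. Lemma \ref{lem:one} gives $\Ex_t^c[\varphi(W_t/t)]\ge(\delta/m-o(1))\,\Lambda_t((\delta,1-\delta])$, and the left-hand side is $O(g_t)$.

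Now let $\psi$ be a continuous function on $\Rl$ with compact support in $(0,1)$. Define
\[
\varphi(w):=\frac{m\,\psi(x)}{1-x}\quad\mbox{with}\quad x=\frac{(w-\rho)\cdot(r-\rho)}{\|r-\rho\|^2},
\]
and $\varphi(w):=0$ if $x=1$. This function is bounded and continuous, and it vanishes near $\rho$ and near $r$. If $U_t=1$ and $S_t^*>(1-\delta)t$, then $\|W_t/t-r\|\le2M\delta+o(1)$, so that $\varphi(W_t/t)=0$ when $\delta$ is small and $t$ is large. For small $\delta$, lemma \ref{lem:one} with $\delta'=1-\delta$, lemma \ref{lem:none}, and (\ref{tight}) therefore give
\[
\Ex_t^c[\varphi(W_t/t)]=\int\psi\,d\Lambda_t+o(g_t).
\]
It follows that $\Lambda_t/g_t$ converges vaguely on $(0,1)$ to a Radon measure $\mu$, whose support contains $x_o$. In terms of $\Gamma_t:=g_t/t$,
\begin{equation}\label{vague}
\lim_{t\uparrow\infty}\frac{1}{\Gamma_t}\sum_{s\ge1}q(s)\,\psi(s/t)=\int\psi\,d\mu.
\end{equation}

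Let $t'/t\to\theta\in(0,1]$. By (\ref{tight}) and the uniform continuity of $\psi$, replacing $\psi(s/t')$ by $\psi(s/(\theta t))$ changes $\sum_sq(s)\psi(s/t')$ by $o(\Gamma_t)$. Using (\ref{vague}) at both sizes, we get
\[
\frac{\Gamma_{t'}}{\Gamma_t}\Big(\int\psi\,d\mu+o(1)\Big)\to\int\psi(x/\theta)\,\mu(dx).
\]
A choice of $\psi$ with $\int\psi\,d\mu>0$ shows that $\Gamma_{t'}/\Gamma_t$ has a finite limit $\chi(\theta)$, which is continuous and multiplicative in $\theta$ with $\chi(1)=1$. So $\Gamma_t$ is regularly varying with some index $-\kappa$, and $\kappa\ge1$ because $t\,\Gamma_t\to0$. With general $\psi$, the same formula gives $\mu(\theta A)=\theta^{-\kappa}\mu(A)$ for all Borel sets $A\subseteq(0,1)$. Hence $\mu$ has no atoms, since one atom would produce uncountably many. Moreover $\mu((1/4,1/2])>0$, since $\mu\ne0$ and the intervals $(x/2,x]$ are dilations of one another. Thus
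\[
Q(t)-Q(2t)\sim\mu((1/4,1/2])\,\Gamma_{4t}.
\]
We sum this relation over $t,2t,4t,\ldots$, using $\Gamma_{2t}/\Gamma_t\to2^{-\kappa}<1$. We find that $Q(t)/\Gamma_t$ has a finite positive limit, so $Q$ is regularly varying.

\section{Proof of proposition \ref{prop:lacunary}}
\label{app:lacunary}

Put $j(x):=\sum_{i\ge1}x_i2^{-\gamma i}$ and let $t$ run through the powers of $2$. By lemma \ref{lem:local}, it suffices to show that the lower and upper limits of $D_t(x,\delta)/t^\gamma$ tend to $j(x)$ as $\delta\downarrow0$.

If $2^{-l}<\delta$, then the gaps $2^{-i}t$ with $i\le l$ and $x_i=1$ form a family whose length differs from $xt$ by less than $\delta t$. As $c(2^n)\le2^{\gamma n}+O(1)$, we get $\limsup_tD_t(x,\delta)/t^\gamma\le j(x)$.

For the opposite bound let $2\delta<\min\{x,1-x\}$. For $L$ large, the window of any $s\ge L$ with $c(s)<\infty$ contains exactly one power $2^n$, which satisfies $2^n\le(1+\delta/2)s$ and $c(s)\ge(1-\delta)2^{\gamma n}$. In a family that attains $D_t(x,\delta)=O(t^\gamma)$, the gaps shorter than $L$ have total length $o(t)$. Discard them, and replace every other gap by the power in its window. For large $t$ the new length $y$ satisfies $|y/t-x|<2\delta$. Merging two equal powers preserves $y$ and lowers the sum of the terms $2^{\gamma n}$, and repeated merging ends with the binary expansion of $y$. Hence
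\[
D_t(x,\delta)\ge(1-\delta)\,t^\gamma\inf_{|x'-x|<2\delta}j(x').
\]
The function $j$ is right-continuous, and it is continuous at non-dyadic points. At a dyadic point its left limit exceeds its value, because $\sum_{i>l}2^{-\gamma i}>2^{-\gamma l}$. So $j$ is lower semicontinuous, and letting $\delta\downarrow0$ completes the proof.

\end{document}
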